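\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tD}{\tilde{\tau}_D}
\newcommand{\tP}{\tilde{\tau}_{\phi}}

\title{Dwell Time Delay at Threshold for Potentials of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold singularity of the $s$-wave phase time delay is usually removed by subtracting a self-interference term. We show that for potential tails of one sign this works only if the tail falls on average at least as fast as $r^{-4}$. The situation changes when the subtraction is made in all partial waves together. The resulting total dwell time delay is finite at all energies and vanishes at threshold for every integrable and square integrable potential, central or not, even if there are bound states at zero energy. The one exception is a zero energy resonance, where the remaining singularity is given by an effective range. No other weighting of the partial waves has this property, and the method extends to inelastic thresholds. The total dwell time delay obeys a sum rule of the Levinson type which needs neither a high energy counterterm nor a correction for a half-bound state.
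\end{abstract}

\section{Times in tunneling and collisions}

The question of how long a quantum particle stays in a region of interaction has received many answers, which are compared in \cite{hauge}. Two of them are in constant use in collision physics. Wigner \cite{wigner} followed the maximum of a scattered wave packet and was led to the {\it phase time delay}, the energy derivative of the phase of the $S$-matrix. Smith \cite{smith} considered instead the probability stored in the region per unit incident flux. This {\it dwell time} was later applied to barriers by B\"uttiker \cite{buttiker}. In one dimension the two times differ by a term which comes from the overlap of the incoming and reflected waves \cite{hauge,winful}. Matrix versions of this relation, for a finite sample attached to leads, can be found in \cite{texier,durand}.

\subsection{The interference term at threshold}

Kelkar \cite{kelkarprl,kelkar} carried the relation over to elastic $s$-wave collisions by identifying the reflection amplitude with $-S$. In units with $\hbar=2\mu=1$, so that $E=k^2$, the {\it dwell time delay} obtained there reads
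\begin{equation}\label{swave}
\tilde\tau_{D,0}=2\,\frac{d\delta_0}{dE}-\frac{\sin2\delta_0}{2E}
=\cos^2\delta_0\;\frac{d}{dk}\,\frac{\tan\delta_0}{k}\,.
\end{equation}
For short range forces with a finite scattering length, the $1/k$ singularities of the two terms cancel. This was used to study mesic nuclei and the $\sigma$ meson. Recently Davies and Easson \cite{davies} proved that a related subtraction regularizes a clock time for compactly supported potentials in one dimension.

Outside these cases, threshold behaviour is known from low energy expansions. For central potentials with a finite scattering length, the effective range expansion holds if also $\int r^4|V|\,dr<\infty$ \cite{kmrw}, and power law tails produce anomalous terms \cite{levy,kmrw}. For non-central potentials, the expansions of Jensen and Kato \cite{jk} require a pointwise decay which increases with the order and with the presence of zero energy states. Those of Albeverio {\it et al.} \cite{albeverio} assume exponential decay.

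Here we dispense with symmetry, pointwise decay and moment conditions. We assume only that $V$ is real and
\begin{equation}\label{class}
\int|V|\,d^3x<\infty\,,\qquad \int V^2\,d^3x<\infty\,.
\end{equation}
The first condition is the one under which the Born forward amplitude converges absolutely. The second allows local singularities of the Yukawa type. Our main result, Theorem \ref{main}, gives the threshold behaviour of the total dwell time delay for the whole of this class. It cannot be obtained one partial wave at a time, since (\ref{swave}) itself diverges for tails $r^{-n}$ with $3<n<4$ (Theorem \ref{sw}). We then show that the subtraction is unique (Theorem \ref{uniq}), extend it to coupled channels (Theorem \ref{multi}) and derive a sum rule (Theorem \ref{sum}).

\section{Total delay times}

Let $S(E)$ be the scattering matrix of $H=-\nabla^2+V$, acting on functions on the unit sphere. Let $\bar f(k)$ be the forward scattering amplitude averaged over the direction of incidence, so that $\Tr(S-1)=2ik\bar f$. We define the total phase and dwell time delays by
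\begin{equation}\label{def}
\tP=-i\,\frac{d}{dE}\ln\det S\,,\qquad
\tD=\tP-\frac{\Re\bar f}{k}\,.
\end{equation}
The quantity $\tP/2\pi$ is the change in the density of states \cite{beth,texier}. For a central potential the subtracted term is $\sum_l(2l+1)\sin2\delta_l/2E$, so (\ref{def}) applies the subtraction (\ref{swave}) in every partial wave. For $l>0$ this is a definition, and we do not claim that it is the time of residence in a fixed sphere. Theorem \ref{uniq} shows why it is the right one.

\subsection{Determinant of the scattering matrix}

We write $\rho=|x-y|$, $\sinc s=\sin s/s$, and $(f,g)=\int fg$ without complex conjugation. The operator and Hilbert--Schmidt (HS) norms are $\|\cdot\|$ and $\|\cdot\|_2$. Put $v=|V|^{1/2}$ and $V=vUv$ with $U=\pm1$, and introduce the length $\lambda=\int|V|/4\pi$. For $\Im k\ge0$ define
\begin{equation}
K(x,y)=v(x)\frac{e^{ik\rho}}{4\pi\rho}v(y)\,,\qquad M=U+K\,,\qquad D(k)={\det}_2(UM)\,,
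\end{equation}
where $\det_2$ is the modified Fredholm determinant. We write $K_0$ for $K$ at $k=0$. By (\ref{class}) and the Hardy--Littlewood--Sobolev inequality, $\|K\|_2\le\|K_0\|_2<\infty$. The derivative $K'=dK/dk$ has the kernel $iv(x)e^{ik\rho}v(y)/4\pi$, which is also HS and is continuous in $k$ in that norm.

The following known facts will be used.
\begin{enumerate}
\item[(a)] For real $V\in L^{3/2}\cap L^2$ and $k>0$, the resolvent $G=(H-k^2-i\epsilon)^{-1}$ is bounded from $L^{4/3}$ to $L^4$ uniformly as $\epsilon\downarrow0$ \cite{gs}. Since $v\in L^4$ and $M^{-1}=U-UvGvU$, it follows that $M(k)$ is invertible for real $k\ne0$.
\item[(b)] For real $k\to\infty$ the free resolvent is $O(k^{-1/2})$ from $L^{4/3}$ to $L^4$ \cite{krs}, and $O(k^{-1})$ on $L^2$ between bounded weights of compact support \cite{agmon}. Approximating $v$ in $L^4$ by such weights gives $\|K\|=o(k^{-1/2})$.
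\item[(c)] For $X$ in the HS class, $\det_2(1+X)$ and $\det_2(1+X)\,(1+X)^{-1}$ are bounded in terms of $\|X\|_2$. For $Y$ of trace class,
\[
{\det}_2[(1+X)(1+Y)]={\det}_2(1+X)\det(1+Y)\,e^{-\Tr(1+X)Y}
\]
\cite{simon}. The zeros of $D$ in $\Im k>0$ are the points $i\kappa$ for which $-\kappa^2$ is an eigenvalue of $H$, with the same multiplicity \cite{newton,simon}.
\end{enumerate}

For $k>0$ let $\Gamma$ be the HS operator with kernel $v(x)e^{ik\omega\cdot x}/4\pi$, where $\omega$ is a unit vector. Then $B=\Gamma\Gamma^\dagger$ has the kernel $v(x)\sinc(k\rho)v(y)/4\pi$, and $M-M^\dagger=2ikB$. The Lippmann--Schwinger equation gives \cite{rs}
\begin{equation}\label{smat}
S=1-2ik\,\Gamma^\dagger M^{-1}\Gamma\,,\qquad \bar f=-\Tr M^{-1}B=f_B-\Tr LB\,.
\end{equation}
Here $f_B=-\int V/4\pi$ is the Born term, and $L=M^{-1}-U=-M^{-1}KU$ is HS. Now $\det S=\det(1-2ikM^{-1}B)$ and $M^\dagger=M(1-2ikM^{-1}B)$. Hence (c) gives Newton's formula \cite{newton}, $\det S=e^{2ikf_B}\,\overline{D}/D$. As $D'/D=\Tr LK'$, we find
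\begin{equation}\label{phase}
k\,\tP=f_B-\Im\frac{D'}{D}=f_B-\Im\Tr LK'\,.
\end{equation}
The Born term drops out of the difference (\ref{def}), and we are left with the exact expression
\begin{equation}\label{exact}
\tD=-\frac1k\,\Im\Tr LN\,,\qquad N(x,y)=\frac{i}{4\pi}\,v(x)\,w(k\rho)\,v(y)\,,
\end{equation}
where $N=K'-iB$ and
\[
w(s)=e^{is}-\sinc s=\frac12\int_{-1}^{1}(e^{is}-e^{ist})\,dt\,.
\]
The integral form shows that $|w(s)|\le\min(s,2)$ and that $w'$ is bounded.

\subsection{A bound at all energies}

The factor $k$ in $|w(k\rho)|\le k\rho$ cancels the $1/k$ in (\ref{exact}), but it brings in a factor $\rho$. Since $V$ need not have any moment, this factor must be absorbed by $L$. We do so with a commutator. For each coordinate $x_a$,
\begin{equation}\label{comm}
[x_a,L]=-M^{-1}[x_a,K]\,M^{-1}\,.
\end{equation}
To justify this, conjugate $M$ with $e^{itx_a}$, apply the resolvent identity, divide by $t$ and let $t\to0$. The difference quotient of $K$ converges in the HS norm by dominated convergence, because $\rho|K(x,y)|=v(x)v(y)/4\pi$. The difference quotient of $L$ then converges in the same norm, and pointwise to $i(x_a-y_a)L(x,y)$.

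Let $\rho L$ denote the kernel $\rho L(x,y)$. Summing the squared HS norms of (\ref{comm}) over $a$, we get
\begin{equation}\label{rhoL}
\|\rho L\|_2\le\|M^{-1}\|^2\,\|\rho K\|_2\le\lambda\,\|M^{-1}\|^2\,.
\end{equation}
Since $\|N/\rho\|_2\le k\lambda$, the Schwarz inequality applied to (\ref{exact}) yields
\begin{equation}\label{bound}
|\tD(E)|\le\lambda^2\,\|M(k)^{-1}\|^2\,.
\end{equation}
By (a) and (\ref{exact}), $\tD$ is continuous for $E>0$. By (b) and $\|N\|_2\le2\lambda$, it is $O(1/k)$ at high energy. Only the threshold remains to be examined.

\section{The threshold singularity}

The operator $M(0)$ is real, self-adjoint and Fredholm. It fails to be invertible when $H$ has states at zero energy, so we first study these.

\subsection{States at zero energy}

Suppose that $M(0)\phi=0$. Put $g=v\phi$ and $\psi(x)=-\int g(y)\,d^3y/4\pi\rho$. Then $\phi=Uv\psi$, $g=V\psi$ and $H\psi=0$. Although $V$ has no moments, $g$ does, as a consequence of the following fact:
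\begin{equation}\label{moment}
0\le u\in L^2\ \text{ and }\ u\le K_0u\quad\Longrightarrow\quad |x|\,u\in L^2\,.
\end{equation}
To prove it, let $q_n=\min(|x|,n)$. From $q_n(x)\le q_n(y)+\rho$ we have
\[
q_nu\le K_0(q_nu)+v\,(v,u)/4\pi\,.
\]
As $K_0$ is compact, we can choose $R$ such that its norm on functions supported in $|x|>R$ is at most $1/2$. Then
\[
\|q_nu\|\le\tfrac12\|q_nu\|+(R\|K_0\|+\lambda)\|u\|\,,
\]
and (\ref{moment}) follows on letting $n\to\infty$.

Taking $u=|\phi|$ gives $|x|\phi\in L^2$, and so $\int(1+|x|)|g|<\infty$. If in addition $\int g=0$, we may replace $1/\rho$ by $1/\rho-1/|x|$ in the definition of $\psi$. This difference is at most $|y|/\rho|x|$ in modulus. Hence $u=|x||\phi|$ also satisfies $u\le K_0u$, and
\begin{equation}\label{second}
\int(1+|x|^2)\,|g|<\infty\qquad\text{if }\int g=0\,.
\end{equation}
The Fourier transform of $\psi$ is $-\hat g(p)/p^2$, with $\hat g$ bounded and Lipschitz. Thus $\psi$ is normalizable exactly when $\int g=0$. Conversely, a normalizable zero energy state is bounded and gives a null vector $Uv\psi$ of $M(0)$.

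Let $\phi_1,\dots,\phi_m$ be a real basis of the null vectors with $\int g=0$; these are the zero energy bound states. There is at most one further independent null vector $\phi_0$, the {\it zero energy resonance} or half-bound state. We put $\sigma=1$ if it exists and $\sigma=0$ otherwise, and normalize it by $\int g_0=-4\pi$. Below, $i,j$ run over $1,\dots,m$, while $\alpha,\beta$ also take the value $0$ when $\sigma=1$. Define
\begin{equation}
A_{\alpha\beta}=-\frac1{8\pi}\iint g_\alpha(x)\,\rho\,g_\beta(y)\,.
\end{equation}
The identity $|z|=\pi^{-2}\int(1-\cos p\cdot z)\,p^{-4}d^3p$ and Plancherel's theorem give $A_{ij}=(\psi_i,\psi_j)$. This $m\times m$ matrix, which we call $A$, is positive definite. By adding bound states to $\phi_0$ we can therefore arrange that $A_{0j}=0$. This fixes $\phi_0$, and we define
\begin{equation}\label{re}
r_e=-\frac{A_{00}}{2\pi}=\frac1{16\pi^2}\iint V(x)\psi_0(x)\,|x-y|\,V(y)\psi_0(y)\,.
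\end{equation}
For a central potential of finite range, two partial integrations turn (\ref{re}) into the usual effective range $2\int_0^\infty(1-r^2\psi_0^2)\,dr$.

\subsection{Cancellation of the singularity}

We separate the null space by the inversion formula used by Jensen and Nenciu \cite{jn}. Let $P$ be the orthogonal projection on it, possibly zero. Then $M_1=M+P$ is invertible near $k=0$. With $\Delta=M(k)-M(0)$, put
\[
u_\alpha=M_1^{-1}\phi_\alpha=\phi_\alpha-M_1^{-1}\Delta\phi_\alpha\,.
\]
All these operators are symmetric with respect to $(\cdot,\cdot)$, and the formula reads
\begin{equation}\label{inverse}
M^{-1}=M_1^{-1}+\sum_{\alpha,\beta}u_\alpha\,(b^{-1})_{\alpha\beta}\,(u_\beta,\cdot)\,,\qquad
b_{\alpha\beta}=(\phi_\alpha,\Delta\phi_\beta)-(\Delta\phi_\alpha,M_1^{-1}\Delta\phi_\beta)\,.
\end{equation}
Writing $L_1=M_1^{-1}-U$ and $c_{\alpha\beta}=(u_\alpha,Nu_\beta)$, we have from (\ref{exact})
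\begin{equation}\label{split}
\tD=-\frac1k\,\Im\Tr L_1N-\frac1k\,\Im\Tr b^{-1}c\,.
\end{equation}

The first term tends to zero. Indeed, $[x_a,P]$ is HS because $|x|\phi_\alpha\in L^2$. So (\ref{comm}) holds with $L_1,M_1,K+P$ in place of $L,M,K$. It shows that $\rho L_1$ is continuous in the HS norm up to $k=0$, where it is a real kernel. Moreover $N/k\rho\to-v(x)v(y)/4\pi$ in the same norm, by dominated convergence. Thus $k^{-1}\Tr L_1N$ has a real limit.

For the second term, note that the kernel of $\Delta$ is $v(x)h(\rho)v(y)$, with
\[
h(\rho)=\frac{e^{ik\rho}-1}{4\pi\rho}\,,\qquad |h|\le\frac{|k|}{4\pi}\,,\qquad |h'|\le\frac{|k|^2}{8\pi}\qquad(\Im k\ge0)\,.
\]
Hence $\|\Delta\|=O(k)$. Also $\|N\|\to0$ by dominated convergence. When these operators act on $\phi_j$, the condition $\int g_j=0$ lets us subtract $h(|x|)$ from $h(\rho)$ and $w(k|x|)$ from $w(k\rho)$. The differences are bounded by constants times $|k|^2|y|$ and $k|y|$ respectively. Dominated convergence now gives, in $L^2$,
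\begin{equation}\label{xi}
\frac{\Delta\phi_j}{k^2}\to\xi_j\,,\qquad \frac{N\phi_j}{k}\to2\xi_j\,,\qquad
\xi_j(x)=-\frac{v(x)}{8\pi}\int(\rho-|x|)\,g_j(y)\,d^3y\,.
\end{equation}
The $\xi_j$ are real, and $(\phi_\alpha,\xi_j)=A_{\alpha j}$. Together with $h/k\to i/4\pi$, this gives
\begin{equation}\label{b}
b_{ij}=k^2\,(A_{ij}+o(1))\,,\qquad b_{0j}=o(k^2)\,,\qquad b_{00}=4\pi ik\,(1+o(1))\,.
\end{equation}
These estimates also hold for complex $k\to0$ with $\Im k\ge0$. They imply
\begin{equation}\label{binv}
(b^{-1})_{ij}=\frac{(A^{-1})_{ij}+o(1)}{k^2}\,,\qquad (b^{-1})_{0j}=o(1/k)\,,\qquad (b^{-1})_{00}=\frac{1+o(1)}{4\pi ik}\,.
\end{equation}
In the same way, expanding $u_\alpha$ in $c_{\alpha\beta}$,
\begin{equation}\label{c0}
c_{00}=2kA_{00}+o(k)\,,\qquad c_{0j}=O(k)\,.
\end{equation}

The block $c_{ij}$ has to be known to two more orders, and here the interference term is essential. By (\ref{inverse}) and (\ref{xi}),
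\begin{equation}\label{cb}
c_{ij}-\frac2k\,b_{ij}=\frac1{4\pi}\iint g_i(x)F(k\rho)\,g_j(y)-2k^3(\xi_i,M_1(0)^{-1}\xi_j)+o(k^3)\,,
\end{equation}
where
\[
F(s)=iw(s)-2\,\frac{e^{is}-1}{s}+2i=\frac{s^3}{12}+O(s^4)\,.
\]
The constant $2i$ could be added because $\int g_j=0$. The terms in $s$ and $s^2$ have cancelled; without the interference term, the one in $s^2$ would survive.

Since $F'$ and $F''$ are bounded for $s\geq0$, the function $\Phi(z)=k^{-3}F(k|z|)$ has second derivatives bounded by $C|z|$, uniformly in $k$. In the integral in (\ref{cb}) we may replace $\Phi(x-y)$ by
\[
\Phi(x-y)-\Phi(x)-\Phi(-y)+\Phi(0)\,,
\]
which is bounded by $C|x||y|(|x|+|y|)$. This bound is integrable against $|g_i(x)g_j(y)|$ by (\ref{second}), and $\Phi(z)\to|z|^3/12$ pointwise. Therefore
\begin{equation}\label{real}
c_{ij}=\frac2k\,b_{ij}+k^3\,(Z_{ij}+o(1))\qquad\text{with $Z$ real.}
\end{equation}

If $\sigma=0$, equations (\ref{binv}) and (\ref{real}) give
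\[
\Tr b^{-1}c=\frac{2m}{k}+k\Tr A^{-1}Z+o(k)\,,
\]
whose imaginary part is $o(k)$. If $\sigma=1$, then $\sum_{i,j}(b^{-1})_{ij}b_{ji}=m-\sum_i(b^{-1})_{i0}b_{0i}=m+o(k)$. The mixed terms $(b^{-1})_{0j}c_{j0}$ tend to zero, and $(b^{-1})_{00}c_{00}\to A_{00}/2\pi i=ir_e$. So in this case
\[
\Tr b^{-1}c=\frac{2m}{k}+ir_e+o(1)\,.
\]
Inserting these results in (\ref{split}), we have proved the following.

\begin{theorem}\label{main}
Let $V$ be real and satisfy (\ref{class}). Then $\tD$ is continuous for $E>0$, obeys (\ref{bound}) and is $O(1/k)$ at high energy. If there is no zero energy resonance, then
\[
\lim_{E\to0}\tD(E)=0\,,
\]
whatever the number of zero energy bound states, and $\tD$ is bounded on the whole energy axis. If there is a zero energy resonance, then $k\,\tD\to-r_e$, with $r_e$ given by (\ref{re}).
\end{theorem}

\subsection{The $s$-wave by itself}

Let us compare this with (\ref{swave}). Take $V$ central and $M(0)$ invertible. Condition (\ref{class}) implies $\int_0^\infty(r+r^2)|V|\,dr<\infty$. On the half line put
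\[
s(r)=\frac{\sin kr}{k}\,,\qquad \gamma(r,r')=s(r_<)\cos kr_>\,,\qquad \chi=\gamma Vs\,,\qquad M_s=U+v\gamma v\,.
\]
At $k=0$, $M_s$ is the radial part of $M(0)$, so it is invertible for small $k$. The standing wave integral equation gives
\begin{equation}\label{tan}
\frac{\tan\delta_0}{k}=-(vs,M_s^{-1}vs)=-\int Vs^2+\int Vs\chi-(v\chi,M_s^{-1}v\chi)\,.
\end{equation}
We have $|s|\le r$, $|\partial_ks|\le r^2/2$, $|\gamma|\le r_<$ and $|\partial_k\gamma|\le\frac32rr'$. It follows that $|\chi|\le C\min(1,r)$, $|\partial_k\chi|\le Cr$ and $\|\partial_kM_s\|_2\le C$. The last two terms of (\ref{tan}) thus have bounded derivatives in $k$. Since $\cos^2\delta_0\to1$, the delay (\ref{swave}) is bounded at threshold exactly when the derivative of $\int Vs^2$ is bounded there.

Suppose that
\begin{equation}\label{tail}
\int_R^\infty r^2|V|\,dr=O(1/R)\qquad(R\to\infty)\,.
\end{equation}
We use $|\partial_ks^2|\le C\min(kr^4,r/k^2)$ and sum over the intervals $2^p\le r<2^{p+1}$ on either side of $r=1/k$. Both sums are geometric, and the derivative is bounded.

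Conversely, a bounded derivative implies $\int V(r^2-s^2)\,dr=O(k)$. Any finite interval contributes $O(k^2)$ to this integral. Furthermore $r^2-s^2\ge0$ everywhere, and $r^2-s^2\ge\frac34r^2$ for $r\ge2/k$. If $V$ has one sign at large $r$, (\ref{tail}) follows.

\begin{theorem}\label{sw}
Let $V$ be central, satisfy (\ref{class}) and have no state at zero energy. Then (\ref{tail}) is sufficient for the $s$-wave delay (\ref{swave}) to be bounded at threshold. It is also necessary if $V$ has one sign at large distances.
\end{theorem}

For a tail $r^{-n}$ with $3<n<4$, the $s$-wave dwell time delay is therefore unbounded, while the total one tends to zero. The divergence lies in the first Born term and is cancelled exactly by the higher partial waves.

\subsection{Uniqueness of the subtraction}

One may ask whether the interference terms could be given other weights, for instance by keeping only $l=0$. Let $\eta_l$ be a bounded real sequence, and suppose that
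\begin{equation}\label{weights}
\tP-\frac1{2E}\sum_l(2l+1)\,\eta_l\sin2\delta_l
\end{equation}
is bounded at threshold for all the potentials $V=(1+r)^{-n}$, $3<n<4$. For these $M(0)=1+K_0$ is positive, and $\tD$ is bounded. Let $J$ multiply the $l$-th partial wave by $1-\eta_l$. Subtracting $\tD$ from (\ref{weights}) and using (\ref{smat}), we obtain
\begin{equation}\label{Xi}
\Re\Tr J\,\Gamma^\dagger M^{-1}\Gamma=O(k)\,.
\end{equation}
The left side tends to $(1-\eta_0)(v,M(0)^{-1}v)/4\pi$, so that $\eta_0=1$.

We may then replace $\Gamma$ by its part $\Gamma_1$ with $l\ge1$. The kernel of $\Gamma_1$ is $v(x)(e^{ik\omega\cdot x}-\sinc k|x|)/4\pi$, which is bounded by $v(x)\,k|x|/2\pi$. As $\int|y|V(y)\,d^3y/\rho$ is bounded in $x$, we have $\|K\Gamma_1\|_2=O(k)$. With $M^{-1}=1-M^{-1}K$, equation (\ref{Xi}) becomes
\[
\int_0^\infty r^2\,V(r)\,\Theta(kr)\,dr=O(k)\,,\qquad \Theta(s)=\sum_{l\ge1}(2l+1)(1-\eta_l)\,j_l(s)^2\,.
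\]
Here $|\Theta(s)|\le C\min(1,s^2)$. Multiplying by $k^{3-n}$ and letting $k\to0$ gives $\int_0^\infty s^{2-n}\Theta(s)\,ds=0$ for $3<n<4$. The uniqueness of the Mellin transform then forces $\Theta=0$. Since $j_l^2$ starts with $s^{2l}$, the coefficients $1-\eta_l$ vanish one after the other.

\begin{theorem}\label{uniq}
The only bounded real weights for which (\ref{weights}) is bounded at threshold for every repulsive central potential satisfying (\ref{class}) are $\eta_l=1$ for all $l$.
\end{theorem}

\subsection{Inelastic thresholds}

Consider finitely many channels $c$ with reduced masses $\mu_c$ and thresholds $E_c$. They are coupled by a real symmetric matrix $V(x)$ whose elements satisfy (\ref{class}). Let $k_c=[2\mu_c(E-E_c)]^{1/2}$ with $\Im k_c\ge0$, let $\pi_c$ project on channel $c$, and take $v$ and $U$ as matrix functions of $V$. Define $K_c$, $B_c$ and $N_c$ by replacing $k$ with $k_c$ and $v(x)v(y)$ with $2\mu_cv(x)\pi_cv(y)$. Then $M=U+\sum_cK_c$. In an open channel the averaged forward amplitude is $\bar f_c=f_{B,c}-\Tr LB_c$, with $f_{B,c}=-\mu_c\int V_{cc}/2\pi$.

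Now $M-M^\dagger=2i\sum_{\rm open}k_cB_c$, and the steps leading to (\ref{phase}) give
\begin{equation}\label{mphase}
\tP=2\sum_c\Re\Bigl[\bigl(f_{B,c}+i\Tr LK_c'\bigr)\frac{dk_c}{dE}\Bigr]\,.
\end{equation}
The Born terms of the closed channels contribute nothing here, as their $dk_c/dE$ is imaginary.

Let $E_0$ be a threshold at which $M$ is invertible. Near $E_0$, only the terms of (\ref{mphase}) with $E_c=E_0$ can be unbounded. The first inequality in (\ref{rhoL}) is unchanged, so $\|\rho L\|_2$ is bounded near $E_0$. Above $E_0$, subtracting $\bar f_c(E)$ from the round bracket leaves $i\Tr LN_c=O(k_c)$. Below $E_0$, subtracting $\bar f_c(E_0)$ leaves
\[
i\Tr L\,[K_c'-iB_c(0)]-\Tr\,[L(E)-L(E_0)]\,B_c(0)\,,
\]
where $B_c(0)$ is taken at $k_c=0$. The first term is $O(|k_c|)$ because $|e^{ik_c\rho}-1|\le|k_c|\rho$. So is the second, because $\|M(E)-M(E_0)\|=O(|E-E_0|^{1/2})$. Since $dk_c/dE=\mu_c/k_c$, we arrive at the following.

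\begin{theorem}\label{multi}
If $M$ is invertible at the threshold $E_0$, then
\[
\tP(E)-2\sum_{c:\,E_c=E_0}\Re\Bigl[\bar f_c\bigl(\max(E,E_0)\bigr)\,\frac{dk_c}{dE}\Bigr]
\]
is bounded on both sides of $E_0$.
\end{theorem}

\section{Density of states and a sum rule}

We return to a single channel. The energy integral of $\tP$ diverges when $f_B\neq0$, so Levinson's theorem in three dimensions needs a counterterm \cite{newton}. It also acquires an extra $1/2$ from a half-bound state. Both features disappear for $\tD$. To see this we combine Newton's method with the analyticity which underlies the forward dispersion relation \cite{khuri}.

The following form of the Phragm\'en--Lindel\"of theorem will be used \cite{titchmarsh}. Let a function be analytic in the upper half plane near $\infty$, continuous up to the real axis and polynomially bounded. If it has the same limit along both real directions, it tends to this limit uniformly in the half plane. The same holds near $k=0$, by inversion.

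Consider first $D$. It is bounded for $\Im k\ge0$, and $D(-k)=\overline{D(k)}$ for real $k$. For large real $k$,
\[
\ln D=-\tfrac12\Tr(UK)^2+O(\|K\|)\to0
\]
by (b) and the Riemann--Lebesgue lemma. Hence $D\to1$ uniformly in the half plane. Applying (c) to $M=M_1(1-M_1^{-1}P)$ shows that near $k=0$, $D$ equals $\det b$ times a continuous non-vanishing factor. By (\ref{b}), $D/k^{2m+\sigma}$ has a non-zero limit. The argument principle, on a large semicircle indented at the origin, now gives with (\ref{phase})
\begin{equation}\label{lev}
\int_0^\infty\Bigl(\tP-\frac{f_B}{k}\Bigr)dE=-2\,[\arg D]_0^\infty=-2\pi n_b-\pi\sigma\,.
\end{equation}
Here $n_b$ counts all bound states with multiplicity, including those at zero energy.

Next consider $\bar f$. Let $K_\omega$ have the kernel $K(x,y)e^{-ik\omega\cdot(x-y)}$. The forward amplitude in the direction $\omega$ is $-(v,(U+K_\omega)^{-1}v)/4\pi$. Since $\rho\ge\omega\cdot(x-y)$, $K_\omega$ is analytic for $\Im k>0$ and its kernel is bounded by that of $K_0$. For real $k$ it is unitarily equivalent to $K$, by a multiplication operator. Hence $\det_2(1+UK_\omega)=D$ on the real axis, and so throughout the half plane. By (c), $\bar f$ is meromorphic there, with $|\bar f|\le C/|D|$. We denote its residue at a bound state $k=i\kappa$ by $iX_\kappa$.

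Write $\bar f=f_B+f_2+f_r$, where the second Born term
\[
f_2=\frac1{16\pi^2}\iint V(x)V(y)\,\frac{e^{ik\rho}\sin k\rho}{k\rho^2}
\]
is bounded and analytic in the half plane. Dominated convergence gives
\begin{equation}\label{f2}
\lim_{\Lambda\to\infty}2\int_0^\Lambda\Re f_2\,dk=\frac1{32\pi}\iint\frac{V(x)V(y)}{\rho^2}\,.
\end{equation}
On the real axis $|f_r|\le\lambda\|K\|^2\|M^{-1}\|=o(1/k)$ by (b). Therefore $kf_r\to0$ uniformly at infinity.

For small $k>0$, equations (\ref{smat}) and (\ref{inverse}) give
\[
\bar f=O(1)-\sum_{\alpha,\beta}(b^{-1})_{\alpha\beta}\,(u_\beta,Bu_\alpha)\,.
\]
We have $\Gamma^\dagger\phi_j=\hat g_j(k\omega)/4\pi=O(k)$ and $u_j-\phi_j=O(k^2)$. Hence $(u_i,Bu_j)=O(k^2)$ and $(u_0,Bu_j)=O(k)$, while $(u_0,Bu_0)\to4\pi$. With (\ref{binv}) this yields $k\bar f\to i\sigma$. The limit from negative $k$ is the same, because $\bar f(-k)$ is the complex conjugate of $\bar f(k)$. As $|\bar f|\le C|k|^{-2m-\sigma}$, the limit is uniform in the half plane. Integrating $f_r$ around the same contour as before, we find
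\begin{equation}\label{fr}
2\int_0^\infty\Re f_r\,dk=-2\pi\sum_\kappa X_\kappa-\pi\sigma\,.
\end{equation}
By (\ref{def}), the integral of $\tD$ is (\ref{lev}) minus (\ref{f2}) and (\ref{fr}). The terms in $\sigma$ cancel.

\begin{theorem}\label{sum}
For every real $V$ satisfying (\ref{class}), with or without states at zero energy,
\begin{equation}\label{sumrule}
\lim_{\Lambda\to\infty}\frac1{2\pi}\int_0^{\Lambda}\tD(E)\,dE=-\Bigl(n_b-\sum_{\kappa>0}X_\kappa\Bigr)-\frac1{64\pi^2}\iint\frac{V(x)V(y)}{|x-y|^2}\,d^3x\,d^3y\,.
\end{equation}
\end{theorem}

\subsection{Applications}

If $\|K_0\|<1$, that is, if $-|V|$ is too weak to bind or to produce a zero energy resonance, then (\ref{bound}) becomes explicit:
\[
|\tD(E)|\le\frac{\lambda^2}{(1-\|K_0\|)^2}\qquad\text{for all }E>0\,.
\]
The phase time delay of the same potential behaves as $-a/k$ at threshold, where $a=-\bar f(0)$ is the scattering length. For mesic nuclei, the results above cover static non-spherical potentials. Absorption is included when it is modelled by coupling to finitely many two-body channels, as in Theorem \ref{multi}.

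The residues in (\ref{sumrule}) have a familiar meaning. For a central potential of finite range, a normalized $s$-wave bound state with tail $Ce^{-\kappa r}/\sqrt{4\pi}\,r$ has $X_\kappa=C^2/2\kappa$. This is Weinberg's weak binding expression for the compositeness \cite{weinberg}, although in general it need not lie between 0 and 1. Such a state enters the sum rule with the weight $1-X_\kappa$ in place of the weight 1 of Levinson's theorem. A purely composite state, with $X_\kappa=1$, does not enter at all.

Finally, it was suggested in \cite{kelkar} that the dwell time delay be used as the spectral density in the survival probability of a threshold resonance. The double integral in (\ref{sumrule}) is strictly positive for $V\ne0$, since $|x|^{-2}$ has a positive Fourier transform. For a local potential without bound states, the integral of $\tD$ is therefore strictly negative, and it is exactly quadratic in $V$ however strong the potential may be. Any resonance peaks are outweighed by time advance at other energies, so the total dwell time delay can serve as a spectral density only over a restricted range of energy. These conclusions concern non-relativistic potential scattering; we have not proved a relativistic version, which would be needed for the $\sigma$ meson.

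\begin{thebibliography}{99}
\bibitem{hauge} E. H. Hauge and J. A. St\o vneng, Rev. Mod. Phys. {\bf 61}, 917 (1989).
\bibitem{wigner} E. P. Wigner, Phys. Rev. {\bf 98}, 145 (1955).
\bibitem{smith} F. T. Smith, Phys. Rev. {\bf 118}, 349 (1960).
\bibitem{buttiker} M. B\"uttiker, Phys. Rev. B {\bf 27}, 6178 (1983).
\bibitem{winful} H. G. Winful, Phys. Rev. Lett. {\bf 91}, 260401 (2003).
\bibitem{texier} C. Texier, Physica E {\bf 82}, 16 (2016).
\bibitem{durand} M. Durand, S. M. Popoff, R. Carminati and A. Goetschy, Phys. Rev. Lett. {\bf 123}, 243901 (2019).
\bibitem{kelkarprl} N. G. Kelkar, Phys. Rev. Lett. {\bf 99}, 210403 (2007).
\bibitem{kelkar} N. G. Kelkar, {\it Quantum Reflection of S-wave Unstable States}, arXiv:0808.0466.
\bibitem{davies} P. C. W. Davies and D. A. Easson, {\it Resonant delay in a stationary quantum clock: Lifting the threshold mask}, arXiv:2606.02718.
\bibitem{kmrw} N. N. Khuri, A. Martin, J.-M. Richard and T. T. Wu, {\it Low-energy potential scattering in two and three dimensions}, arXiv:0812.4054.
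\bibitem{levy} B. R. Levy and J. B. Keller, J. Math. Phys. {\bf 4}, 54 (1963).
\bibitem{jk} A. Jensen and T. Kato, Duke Math. J. {\bf 46}, 583 (1979).
\bibitem{albeverio} S. Albeverio, F. Gesztesy and R. H\o egh-Krohn, Ann. Inst. H. Poincar\'e A {\bf 37}, 1 (1982); S. Albeverio {\it et al.}, Ann. Phys. {\bf 148}, 308 (1983).
\bibitem{beth} E. Beth and G. E. Uhlenbeck, Physica {\bf 4}, 915 (1937).
\bibitem{gs} M. Goldberg and W. Schlag, Int. Math. Res. Not. {\bf 2004}, 4049 (2004), arXiv:math/0312319, Theorem 1.
\bibitem{krs} C. E. Kenig, A. Ruiz and C. D. Sogge, Duke Math. J. {\bf 55}, 329 (1987).
\bibitem{agmon} S. Agmon, Ann. Scuola Norm. Sup. Pisa {\bf 2}, 151 (1975).
\bibitem{simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, 2005).
\bibitem{newton} R. G. Newton, J. Math. Phys. {\bf 18}, 1348 (1977).
\bibitem{rs} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics III} (Academic Press, 1979), Sec. XI.6.
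\bibitem{jn} A. Jensen and G. Nenciu, Rev. Math. Phys. {\bf 13}, 717 (2001).
\bibitem{khuri} N. N. Khuri, Phys. Rev. {\bf 107}, 1148 (1957); A. Grossmann and T. T. Wu, J. Math. Phys. {\bf 2}, 710 (1961).
\bibitem{titchmarsh} E. C. Titchmarsh, {\it The Theory of Functions}, 2nd ed. (Oxford University Press, 1939), Sec. 5.6.
\bibitem{weinberg} S. Weinberg, Phys. Rev. {\bf 137}, B672 (1965).
\end{thebibliography}

\end{document}
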